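\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Wave and Klein--Gordon equations with a cubic convolution]
{The dynamics of the focusing energy-critical wave and Klein--Gordon equations with a cubic convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

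\begin{abstract}
We prove the dichotomy between scattering and finite time blow-up below the ground state energy for
\[
u_{tt}-\Delta u+\mu^2u=(|x|^{-4}*u^2)\,u
\]
in the energy space, for every dimension $d\ge5$ and every mass $\mu\ge0$, with no symmetry assumption. For all $\mu$, the threshold is the energy of the ground state of the massless equation. The main obstacle is that the equation is not Lorentz invariant. We exclude moving soliton-like solutions by showing that the virial functional transverse to any direction is positive below the threshold. We exclude self-similar solutions by showing that they would be both analytic and compactly supported in space.
\end{abstract}

\maketitle

\section{Introduction}

We study real-valued solutions of the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
&u_{tt}-\Delta u+\mu^2u=F(u):=V_u\,u,\qquad V_u:=|x|^{-4}*u^2,\qquad (t,x)\in\R\times\R^d,\\
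&(u,u_t)(0)=(u_0,u_1),
\end{aligned}\right.
\end{equation}
where $d\ge5$ and $\mu\ge0$. The energy space is $\dot H^1\times L^2$ for the wave equation ($\mu=0$), and $H^1\times L^2$ for the Klein--Gordon equation ($\mu>0$). In both cases we identify it with $L^2(\R^d;\C)$ through
\[
\vec u:=\omega_\mu u+iu_t,\qquad \omega_\mu:=\sqrt{\mu^2-\Delta}.
\]
The flow conserves the energy and the momentum,
\[
E_\mu(\vec u)=\frac12\|\vec u\|_2^2-\frac14D(u),\qquad
\mathbf p(\vec u)=\int u_t\nabla u\,dx,\qquad\text{where } D(u):=\iint\frac{u(x)^2u(y)^2}{|x-y|^4}\,dx\,dy.
\]
If $u$ solves \eqref{eq}, then $\lambda^{(d-2)/2}u(\lambda t,\lambda x)$ solves it with mass $\lambda\mu$ and has the same energy. The problem is therefore energy-critical. We say that a global solution \emph{scatters} if $e^{it\omega_\mu}\vec u(t)$ converges in $L^2$ as $t\to\pm\infty$.

Wave equations with a cubic convolution were studied by Menzala and Strauss \cite{MS}, and their small data scattering by Mochizuki \cite{Mo}. For the defocusing version of \eqref{eq}, large data scattering was proved by C.~Miao, Zhang and Zheng \cite{MZZ} when $\mu=0$, and by Q.~Miao and Zheng \cite{QMZ} when $\mu>0$. For the focusing Klein--Gordon equation with an energy-subcritical kernel, C.~Miao and Zheng \cite{MZ} obtained scattering below the ground state for radial data. The Schr\"odinger analogue of \eqref{eq}, which is Galilean invariant, was treated by Li, Miao and Zhang \cite{LMZ}. To our knowledge, the focusing problem \eqref{eq} has remained open for general data.

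The model for the expected answer is the local equation
\begin{equation}\label{local}
u_{tt}-\Delta u+\mu^2u=|u|^{4/(d-2)}u.
\end{equation}
Its dichotomy below the ground state is due to Kenig and Merle \cite{KM} for $\mu=0$ and $3\le d\le5$, and to Ibrahim, Masmoudi and Nakanishi \cite{IMN} for $\mu>0$.

Two steps of those proofs break down for \eqref{eq}. First, for \eqref{local} a Lorentz boost shows that a minimal non-scattering solution has zero momentum, and the virial argument depends on this. The convolution in \eqref{eq} acts at a fixed time, so boosts are not symmetries. Second, self-similar solutions of \eqref{local} are excluded in \cite{KM} by a Lyapunov functional carrying the weight $(1-|x|^2/t^2)^{-1/2}$. This weight does not commute with the convolution, and the monotonicity formula is lost.

To state the results, let
\[
K(f):=\frac{d}{d\lambda}\Big|_{\lambda=1}E_\mu\big(\omega_\mu[\lambda^{d/2}f(\lambda\,\cdot)]\big)=\|\nabla f\|_2^2-D(f).
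\]
Let $W=c_d(1+|x|^2)^{-(d-2)/2}$, with $c_d>0$ chosen so that $-\Delta W=F(W)$, and put
\[
m:=\frac12\|\nabla W\|_2^2-\frac14D(W)=\frac14\|\nabla W\|_2^2 .
\]
As in \cite{IMN,MXZ}, the lower order term does not change the variational threshold.

\begin{proposition}\label{P:threshold}
For every $\mu\ge0$,
\[
\inf\big\{E_\mu(\omega_\mu f):\ \omega_\mu f\in L^2,\ f\ne0,\ K(f)=0\big\}=m .
\]
The infimum is attained if and only if $\mu=0$.
\end{proposition}

The data below the threshold fall into the two sets
\[
\KK_\mu^+:=\{\vec u\in L^2: E_\mu(\vec u)<m,\ K(u)\ge0\},\qquad
\KK_\mu^-:=\{\vec u\in L^2: E_\mu(\vec u)<m,\ K(u)<0\}.
\]

\begin{theorem}\label{T:main}
Let $d\ge5$ and $\mu\ge0$, and let $u$ be a solution of \eqref{eq} with maximal interval of existence $I$.
\begin{enumerate}
\item[\rm(a)] If $\vec u(0)\in\KK_\mu^+$, then $I=\R$ and $u$ scatters. Moreover, for each $E<m$, these solutions satisfy
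\[
\|u\|_{L^3_tL^{6d/(3d-8)}_x(\R\times\R^d)}\le C(d,E)\qquad\text{whenever } E_\mu(\vec u)\le E,
\]
with a constant independent of $\mu$.
\item[\rm(b)] If $\vec u(0)\in\KK^-_\mu$, then $I$ is bounded.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\mu=0$ the threshold is sharp, since $W$ does not scatter. For $\mu>0$ the bound in (a) must diverge as $E\uparrow m$. Indeed, $(1-\frac1n)|\nabla|W\in\KK^+_{\mu_n}$ if $\mu_n\downarrow0$ fast enough. By Corollary \ref{C:cont}, the space-time norms of the corresponding solutions tend to infinity, and these solutions can be rescaled to any given positive mass.
\end{remark}

\begin{remark}
The two missing steps are replaced as follows.
\begin{enumerate}
\item We use the virial identity in the directions orthogonal to the momentum. This idea is due to Pausader \cite{Pa} for defocusing equations, and was used for defocusing convolution equations in \cite{MZ,QMZ}. In the focusing case the transverse functional has no evident sign. Lemma \ref{L:trans} shows that it is positive up to the sharp threshold, because $D$ is convex along transverse dilations. Partial dilations have been used variationally for Schr\"odinger equations in \cite{AC,CH}.
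\item We show that a self-similar minimal solution is analytic in space. The proof combines a long-time Strichartz estimate, in the spirit of Dodson \cite{Do}, with the high-frequency fixed point method of Hale and Raugel \cite{HR} (see also \cite{JL}). Additional regularity was used to exclude self-similar solutions of NLS in \cite{KTV}. There it contradicts a conservation law, whereas here it contradicts finite speed of propagation.
\end{enumerate}
The reduction to a minimal solution follows \cite{Bo,KM,IMN}. We run the induction on energy over all masses at once, and we extract only one bubble.
\end{remark}

\section{Preliminaries}

\subsection{Notation and Littlewood--Paley decomposition}
Put
\[
r_0=\frac{2d}{d-2},\qquad r=\frac{6d}{3d-8},\qquad r_1=\frac{2d}{d-3},\qquad q=\frac{3d}4,\qquad S(I)=L^3_t(I;L^r_x).
\]
Then $\frac1q+\frac1r=\frac12$, and H\"older's inequality gives
\begin{equation}\label{holder}
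\|u\|_{S(I)}\le\|u\|_{L^\infty(I;L^{r_0})}^{1/3}\|u\|_{L^2(I;L^{r_1})}^{2/3}.
\end{equation}
Scalings and translations act on $\vec u$ by the unitary maps $\Gamma_{\lambda,y}\varphi(x):=\lambda^{d/2}\varphi(y+\lambda x)$.

Fix a smooth radial function $0\le\chi\le1$ with $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$. For $N\in2^\Z$, let $P_{\le N}$ be the Fourier multiplier $\chi(\xi/N)$, and let $P_N=P_{\le N}-P_{\le N/2}$ and $P_{>N}=1-P_{\le N}$. For a function $g$ on $I\times\R^d$ define
\[
c_N(g;I):=N^{1/3}\|P_Ng\|_{L^3(I;L^{r_0})},\qquad
[g]_{N,I}:=\sup_{N'\in2^\Z}\ \min\Big(\frac N{N'},\frac{N'}N\Big)^{1/10}c_{N'}(g;I).
\]
We shall use the refined Sobolev inequality \cite{GMO}
\begin{equation}\label{refined}
\|f\|_{r_0}\lesssim\|\nabla f\|_2^{1-2/d}\Big(\sup_NN^{1-d/2}\|P_Nf\|_\infty\Big)^{2/d}.
\end{equation}

\subsection{Linear and trilinear estimates}
The classical dispersive estimates for the wave and Klein--Gordon equations \cite{Br,GV} give, after rescaling,
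\begin{equation}\label{disp}
\|e^{-it\omega_\mu}P_N\varphi\|_\infty\lesssim N^d\Big(1+\frac{N^2|t|}{N+\mu}\Big)^{-\frac{d-1}2}\|\varphi\|_1
\end{equation}
uniformly in $\mu\ge0$. The following Strichartz estimates are a standard consequence.

\begin{lemma}[\cite{GV,KT}]\label{L:str}
If $u_{tt}+\omega_\mu^2u=G$ on an interval $I\ni t_0$, then, uniformly in $\mu\ge0$,
\[
\|\vec u\|_{L^\infty(I;L^2)}+\|u\|_{L^2(I;L^{r_1})}+\|u\|_{S(I)}+\Big(\sum_Nc_N(u;I)^2\Big)^{1/2}
\lesssim\|\vec u(t_0)\|_2+\|G\|_{L^1(I;L^2)}.
\]
\end{lemma}

Let $\FF(a_1,a_2,a_3):=(|x|^{-4}*(a_1a_2))a_3$. For complex-valued $a$ we put $F(a)=\FF(a,a,a)$, with no conjugation. By the Hardy--Littlewood--Sobolev and H\"older inequalities,
\begin{equation}\label{hls}
\|\FF(a_1,a_2,a_3)\|_\sigma\lesssim\prod_{i=1}^3\|a_i\|_{\rho_i}
\quad\text{if}\quad\frac1\sigma=\sum_{i=1}^3\frac1{\rho_i}+\frac4d-1,\quad 1-\frac4d<\frac1{\rho_1}+\frac1{\rho_2}<1 .
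\end{equation}
In the same way $\|V_u\|_q\lesssim\|u\|_r^2$. In particular
\begin{equation}\label{tri}
\|\FF(g_1,g_2,g_3)\|_{L^1(I;L^2)}\lesssim\|g_1g_2\|_{L^{3/2}(I;L^{r/2})}\|g_3\|_{S(I)}\le\prod_{i=1}^3\|g_i\|_{S(I)}.
\end{equation}
We also need a frequency localized version.

\begin{lemma}\label{L:env}
If $g_1,g_2,g_3\in L^3_{loc}(I;L^{r_0})$, then
\[
\|P_N\FF(g_1,g_2,g_3)\|_{L^1(I;L^2)}\lesssim[g_1]_{N,I}\,[g_2]_{N,I}\,[g_3]_{N,I}.
\]
\end{lemma}

\begin{proof}
Let $a_i=P_{N_i}g_i$, and let $N_-$ and $N_+$ be the smallest and the largest of $N,N_1,N_2,N_3$. At each time,
\[
\|P_N\FF(a_1,a_2,a_3)\|_2\lesssim N_-\prod_i\|a_i\|_{r_0}.
\]
If $N_-=N$, this follows from \eqref{hls} with all $\rho_i=r_0$ and $\sigma=\frac{2d}{d+2}$, together with Bernstein's inequality. If $N_-=N_j$, use \eqref{hls} with $\rho_j=\frac{2d}{d-4}$, the other two exponents equal to $r_0$, and $\sigma=2$, and apply Bernstein's inequality to $a_j$.

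The left side vanishes unless $N\lesssim\max_iN_i$. In that case
\[
\frac{N_-}{(N_1N_2N_3)^{1/3}}\lesssim\Big(\frac{N_-}{N_+}\Big)^{1/3}\le\prod_i\min\Big(\frac N{N_i},\frac{N_i}N\Big)^{1/9}.
\]
Integrate in time and sum over $N_1,N_2,N_3$, using $\frac19>\frac1{10}$.
\end{proof}

\subsection{Local theory and virial identity}
Write
\[
U_\mu\varphi(t):=\omega_\mu^{-1}\Re\big(e^{-it\omega_\mu}\varphi\big),\qquad
\DD_\mu G(t):=\int_0^t\frac{\sin((t-s)\omega_\mu)}{\omega_\mu}G(s)\,ds .
\]
A solution with data $\vec u(0)=\varphi$ is a function that lies in $S(J)$ for every compact $J\subset I$ and satisfies $u=U_\mu\varphi+\DD_\mu F(u)$. Lemma \ref{L:str}, \eqref{tri} and the contraction principle give the usual local theory.

\begin{proposition}\label{P:lwp}
For each $\varphi\in L^2$ there is a unique maximal solution, defined on an interval $(T_-,T_+)$, and $\vec u\in C((T_-,T_+);L^2)$. It conserves $E_\mu$ and $\mathbf p$. If $\|u\|_{S([0,T_+))}<\infty$, then $T_+=\infty$ and $u$ scatters forward in time, and likewise for negative times. If $\|\varphi\|_2$ is smaller than a constant depending only on $d$, then $\|u\|_{S(\R)}\lesssim\|\varphi\|_2$.
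\end{proposition}

\begin{lemma}\label{L:vir}
Let $u$ be a solution. For $a\in C_c^\infty(\R^d;\R^d)$,
\begin{align}
\frac d{dt}\int\Big(a\cdot\nabla u+\frac12(\dv a)u\Big)u_t\,dx
={}&-\int\partial_ja_k\,\partial_ju\,\partial_ku\,dx+\frac14\int(\Delta\dv a)u^2\,dx\notag\\
&+\iint\frac{(a(x)-a(y))\cdot(x-y)}{|x-y|^6}u(x)^2u(y)^2\,dx\,dy.\label{vir}
\end{align}
Let $e(u):=\frac12(u_t^2+|\nabla u|^2+\mu^2u^2)-\frac14V_uu^2$. If $\theta$ is smooth, and $\theta$ and $\nabla\theta$ are bounded, then
\begin{equation}\label{flux}
\Big|\frac d{dt}\int\theta\,e(u)\,dx\Big|\lesssim\|\nabla\theta\|_\infty\big(\|\vec u\|_2^2+\|\vec u\|_2^4\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{tri}, the computations below can be justified by mollifying in $x$. The operator $a\cdot\nabla+\frac12\dv a$ is antisymmetric, so $u_t$ and the mass term do not contribute to \eqref{vir}. The Laplacian gives the first two terms. The nonlinearity gives $\frac12\int V_u\dv(au^2)$, which becomes the last term after an integration by parts and symmetrization. Similarly,
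\[
\frac d{dt}\int\theta\,e(u)=-\int u_t\nabla\theta\cdot\nabla u+\frac12\iint\frac{\theta(x)-\theta(y)}{|x-y|^4}(uu_t)(x)\,u(y)^2\,dx\,dy .
\]
This implies \eqref{flux}, because $\||x|^{-3}*u^2\|_d\lesssim\|u\|_{r_0}^2$.
\end{proof}

\subsection{Variational estimates}
The function $W$ is extremal for the sharp Sobolev inequality \cite{Au,Ta}, and $W^2$ is extremal for the sharp Hardy--Littlewood--Sobolev inequality \cite{Li}. Since $D(W)=\|\nabla W\|_2^2=4m$, we have
\begin{equation}\label{sharp}
D(f)\le\frac1{4m}\|\nabla f\|_2^4\qquad(f\in\dot H^1).
\end{equation}
The kernel $|x|^{-4}$ is positive definite, so
\begin{equation}\label{cs}
\int V_f\,g^2\,dx\le D(f)^{1/2}D(g)^{1/2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{P:threshold}]
If $f\neq0$ and $K(f)=0$, then \eqref{sharp} gives $\|\nabla f\|_2^2\ge4m$. Hence
\[
E_\mu(\omega_\mu f)=\tfrac14\|\nabla f\|_2^2+\tfrac{\mu^2}2\|f\|_2^2\ge m,
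\]
and the inequality is strict if $\mu>0$. For $\mu=0$, equality holds at $W$. For $\mu>0$, take $f_n\in C_c^\infty$ converging to $W$ in $\dot H^1$, and multiply by constants tending to $1$ so that $K(f_n)=0$. Then apply the $\dot H^1$-invariant scaling so that $\|f_n\|_2\to0$. The energies tend to $m$.
\end{proof}

\begin{lemma}\label{L:trap}
If $\|\nabla u\|_2^2\le4m$, then $K(u)\ge0$. If $K(u)\ge0$, then
\begin{equation}\label{coer}
\tfrac14\|\vec u\|_2^2\le E_\mu(\vec u)\le\tfrac12\|\vec u\|_2^2 .
\end{equation}
We have $\|\nabla u\|_2^2<4m$ on $\KK^+_\mu$ and $\|\nabla u\|_2^2>4m$ on $\KK^-_\mu$, and both sets are invariant under the flow.
\end{lemma}

\begin{proof}
The first claim is \eqref{sharp}. The second follows from $D(u)\le\|\nabla u\|_2^2\le\|\vec u\|_2^2$. Together they give the gradient bounds on $\KK_\mu^\pm$. Invariance then follows from conservation of energy and the continuity of $\|\nabla u(t)\|_2$.
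\end{proof}

For a unit vector $\nu$, let $x_\perp=x-(x\cdot\nu)\nu$ and $\nabla_\perp f=(\nabla f)_\perp$. The transverse virial functional is
\[
K_\nu(f):=\|\nabla_\perp f\|_2^2-\iint\frac{|(x-y)_\perp|^2}{|x-y|^6}f(x)^2f(y)^2\,dx\,dy .
\]
It is continuous on $\dot H^1$, and it is invariant under translations and under the $\dot H^1$-invariant scaling.

\begin{lemma}\label{L:trans}
If $\vec u\in\KK^+_\mu$ and $u\ne0$, then $K_\nu(u)>0$ for every unit vector $\nu$.
\end{lemma}

\begin{proof}
We may take $\nu=e_1$. Write $x=(x_1,x')$, and for $s>0$ put $u_s(x):=s^{(d-1)/4}u(x_1,\sqrt s\,x')$.

We first show that $s\mapsto D(u_s)$ is convex. By density it suffices to consider Schwartz functions $u$. Let $b=\frac{d-4}2>0$. By Plancherel's theorem and a change of variables,
\[
D(u_s)=C_d\int g_\xi(s)\,|\widehat{u^2}(\xi)|^2\,d\xi,\qquad g_\xi(s):=s^{\frac{d-1}2}\big(\xi_1^2+s|\xi'|^2\big)^{-b},
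\]
with $C_d>0$. Put $\vartheta=\xi_1^2/(\xi_1^2+s|\xi'|^2)\in[0,1]$. Then $sg_\xi'/g_\xi=\frac32+b\vartheta$ and $s\,\partial_s\vartheta=-\vartheta(1-\vartheta)$. Therefore
\[
\frac{s^2g_\xi''}{g_\xi}=\Big(\frac32+b\vartheta\Big)\Big(\frac12+b\vartheta\Big)-b\vartheta(1-\vartheta)\ge\frac34 ,
\]
which proves the convexity.

We also have
\[
\|\nabla u_s\|_2^2=\|\partial_1u\|_2^2+s\|\nabla_\perp u\|_2^2,\qquad
D(u_s)=\iint\frac{u(x)^2u(y)^2\,dx\,dy}{\big((x_1-y_1)^2+s^{-1}|x'-y'|^2\big)^2}.
\]
Thus $j(s):=\frac12\|\nabla u_s\|_2^2-\frac14D(u_s)$ is concave, with $j(1)<m$ and $j'(1)=\frac12K_\nu(u)$.

Suppose that $K_\nu(u)\le0$. Then $j(s)<m$ for all $s\ge1$. Since $\|\nabla u\|_2^2<4m$ and $\nabla_\perp u\neq0$, there is $s>1$ with $\|\nabla u_s\|_2^2=4m$. For this $s$, \eqref{sharp} gives $j(s)\ge m$, a contradiction.
\end{proof}

\section{Part I: Finite time blow-up in $\KK^-_\mu$}

We prove Theorem \ref{T:main}(b) by the concavity method \cite{Le,PS}. Let $\vec u(0)\in\KK^-_\mu$, let $E=E_\mu(\vec u)$, and let $\varepsilon>0$ be small. If $\mu>0$, put $g=0$. If $\mu=0$, choose $g\in\dot H^1$ with $u_0-g\in L^2$ and $\|\nabla g\|_2\le\varepsilon$. Since $u_t\in C(I;L^2)$, the function $y(t):=\|u(t)-g\|_2^2$ is finite. It is of class $C^2$, and
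\[
\tfrac12y''=\|u_t\|_2^2-\|\omega_\mu u\|_2^2+D(u)+\int\nabla u\cdot\nabla g-\int F(u)g .
\]
By Cauchy--Schwarz and \eqref{cs},
\[
\Big|\int F(u)g\Big|\le D(u)^{3/4}D(g)^{1/4}\lesssim\varepsilon(D(u)+1).
\]
Substituting $D(u)=2\|\vec u\|_2^2-4E$, we obtain
\[
\tfrac12y''\ge3\|u_t\|_2^2+\|\omega_\mu u\|_2^2-4E-C\varepsilon\big(\|\vec u\|_2^2+|E|+1\big).
\]
By Lemma \ref{L:trap}, $\|\omega_\mu u\|_2^2>4m>4E$. Hence, for small $\varepsilon$, there is $c>0$ such that $y''\ge5\|u_t\|_2^2+c$ on $I$. Since $(y')^2\le4y\|u_t\|_2^2$, it follows that $yy''\ge\frac54(y')^2$.

If $T_+=\infty$, then $y'>0$ for large $t$. So $y^{-1/4}$ is positive, concave and strictly decreasing on a half-line, which is impossible. Negative times are treated in the same way.\qed

\section{Perturbation theory}

\begin{proposition}\label{P:stab}
For each $L>0$ there are $\varepsilon_0(L),C(L)>0$, independent of $\mu$, with the following property. Let $0\in I$, and suppose that
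\[
w=U_\mu\varphi+\DD_\mu F(w)+\rho\quad\text{on }I,\qquad\|w\|_{S(I)}\le L,\qquad\|\rho\|_{S(I)}\le\varepsilon\le\varepsilon_0(L).
\]
Then the solution $u$ with data $\varphi$ exists on $I$, and $\|u-w\|_{S(I)}\le C(L)\varepsilon$.
\end{proposition}

\begin{proof}
The difference $\gamma=u-w$ satisfies $\gamma=\DD_\mu(F(w+\gamma)-F(w))-\rho$. Split $I\cap[0,\infty)$ at times $0=t_0<t_1<\cdots$ into $O_L(1)$ intervals on each of which $\|w\|_S\le\eta$, where $\eta=\eta(d)$ is small. Put $X(t)=\|\gamma\|_{S([0,t])}$. For $t\in[t_j,t_{j+1}]$ in the lifespan of $u$, Lemma \ref{L:str} and \eqref{tri} give
\[
X(t)\le\varepsilon+C(L+X(t_j))^2X(t_j)+C(\eta+X(t))^2X(t).
\]
For small $\varepsilon_0$, continuity and induction on $j$ yield $X(t)\le2\varepsilon+2C(L+1)^2X(t_j)\le C(L)\varepsilon$. By Proposition \ref{P:lwp}, $u$ exists on all of $I\cap[0,\infty)$. The argument for negative times is the same.
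\end{proof}

The flow is also continuous in the mass, up to and including $\mu=0$.

\begin{corollary}\label{C:cont}
Let $\mu_n\to\mu\in[0,\infty)$ and $\varphi_n\to\varphi$ in $L^2$, and let $v_n$ and $v$ be the corresponding solutions. If $0\in I$ and $\|v\|_{S(I)}<\infty$, then $v_n$ exists on $I$ for large $n$, and $v_n\to v$ in $S(I)$. Moreover $\vec v_n\to\vec v$ in $C(J;L^2)$ for every compact $J\subset I$.
\end{corollary}

\begin{proof}
We claim that $U_{\mu_n}\varphi_n\to U_\mu\varphi$ in $S(\R)$. By Lemma \ref{L:str} we may assume that $\varphi_n=\varphi$ and $\hat\varphi\in C_c^\infty(\R^d\setminus\{0\})$. Then the convergence holds in $L^r$ at each time. By \eqref{disp} and interpolation with $L^2$, the $L^r$ norms are bounded by $C(1+|t|)^{-4(d-1)/(3d)}$, which lies in $L^3(\R)$. Dominated convergence proves the claim.

By Minkowski's inequality and dominated convergence again, $\DD_{\mu_n}G\to\DD_\mu G$ in $S(I)$ for each $G\in L^1(I;L^2)$. So Proposition \ref{P:stab} applies with mass $\mu_n$, data $\varphi_n$, $w=v$, and an error tending to zero. The last assertion follows from Duhamel's formula, because $F(v_n)\to F(v)$ in $L^1(I;L^2)$ and $e^{-it\omega_{\mu_n}}\to e^{-it\omega_\mu}$ strongly, locally uniformly in $t$.
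\end{proof}

\section{Bubble decomposition}

For $0<E<m$, let $L(E)$ be the supremum of $\|u\|_{S(I)}$ over all $\mu\ge0$ and all solutions $u$ in $\KK^+_\mu$, on any interval $I$, with $E_\mu(\vec u)\le E$. Put
\[
E^*:=\sup\{E<m:\ L(E)<\infty\}.
\]
By \eqref{coer} and the small data theory, $E^*>0$. Theorem \ref{T:main}(a) is equivalent to $E^*=m$. \emph{From now on we assume that $E^*<m$.}

\subsection{Extraction of a bubble}

\begin{lemma}\label{L:bubble}
Let $u$ be a solution in $\KK^+_\mu$ with $\|u\|_{S(J)}=1$. Then there are $t\in J$, $y\in\R^d$ and $N\in2^\Z$ such that
\[
|P_Nu(t,y)|\gtrsim N^{\frac{d-2}2}\qquad\text{and}\qquad\mu\lesssim N .
\]
The implicit constants depend only on $d$.
\end{lemma}

\begin{proof}
By \eqref{coer}, Lemma \ref{L:str} and \eqref{tri}, $\|u\|_{L^2(J;L^{r_1})}\lesssim1$. So \eqref{holder} gives $\|u(t)\|_{r_0}\gtrsim1$ for some $t\in J$, and \eqref{refined} provides $N$ and $y$. If $\mu>0$, then $\|P_Nu(t)\|_\infty\lesssim N^{d/2}\|u(t)\|_2\lesssim N^{d/2}/\mu$, and so $\mu\lesssim N$.
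\end{proof}

\subsection{Nonlinear decoupling}

\begin{proposition}\label{P:dec}
Let $\mu_n\to\mu\in[0,\infty)$. Let $u_n$ be solutions in $\KK^+_{\mu_n}$ on intervals $I_n\ni0$ such that
\[
\limsup_{n\to\infty}E_{\mu_n}(\vec u_n)\le E^*,\qquad\|u_n\|_{S(I_n)}\to\infty,\qquad\vec u_n(0)\rightharpoonup\varphi\ne0\ \text{ in }L^2 .
\]
Then $\vec u_n(0)\to\varphi$ strongly in $L^2$.
\end{proposition}

\begin{proof}
Let $\psi_n=\vec u_n(0)-\varphi$, and suppose that $\|\psi_n\|_2\ge c>0$ along a subsequence.

\emph{Step 1: both pieces have energy below $E^*$.} Put $f_n=\omega_{\mu_n}^{-1}\Re\varphi$ and $g_n=\omega_{\mu_n}^{-1}\Re\psi_n$. The multipliers $|\nabla|\omega_{\mu_n}^{-1}$ converge strongly to $|\nabla|\omega_\mu^{-1}$. Hence $f_n\to f:=\omega_\mu^{-1}\Re\varphi$ and $g_n\rightharpoonup0$ in $\dot H^1$. By Rellich's theorem and density, $f_ng_n\to0$ strongly and $g_n^2\rightharpoonup0$ weakly in $L^{d/(d-2)}$. The Hardy--Littlewood--Sobolev inequality then gives $D(f_n+g_n)=D(f)+D(g_n)+o(1)$. Consequently
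\[
\|\vec u_n(0)\|_2^2=\|\varphi\|_2^2+\|\psi_n\|_2^2+o(1),\qquad
E_{\mu_n}(\vec u_n)=E_\mu(\varphi)+E_{\mu_n}(\psi_n)+o(1).
\]
By the first identity and \eqref{coer}, both $\|\varphi\|_2^2$ and $\|\psi_n\|_2^2$ are at most $4E^*+o(1)<4m$. So, by Lemma \ref{L:trap}, both pieces have $K\ge0$ and satisfy \eqref{coer}. The second identity now shows that, for large $n$, $\varphi\in\KK^+_\mu$ and $\psi_n\in\KK^+_{\mu_n}$, with energies at most $E^*-c'$ for some $c'>0$.

Let $v_n$ and $w_n$ be the solutions with mass $\mu_n$ and data $\varphi$ and $\psi_n$, respectively. By the definition of $E^*$ and Corollary \ref{C:cont}, $w_n$ is bounded in $S(\R)$ and $v_n$ converges in $S(\R)$.

\emph{Step 2: $w_n\to0$ locally.} The sequence $w_n$ is bounded in $H^1_{loc}(\R^{1+d})$. Along a subsequence it therefore converges in $L^2_{loc}$ to some $w\in S(\R)$. Then $w_n^2\rightharpoonup w^2$ in $L^{3/2}L^{r/2}$, and so $V_{w_n}\rightharpoonup V_w$ in $L^{3/2}L^q$. Also $w_n\to w$ locally in $L^3L^{q'}$, because $q'<2$ and $w_n$ is bounded in $L^\infty L^{r_0}$. Hence $F(w_n)\to F(w)$ in the sense of distributions.

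The Cauchy data of $w_n$ tend weakly to zero. Passing to the limit in the weak formulation of the Cauchy problem, and using uniqueness for the linear equation, we find $w=\DD_\mu F(w)$. So $w=0$ by Proposition \ref{P:lwp}.

By interpolation with the bound in $S(\R)$, it follows that $w_n\to0$ locally in $L^{3/2}L^{r/2}$. The functions $V_{w_n}$ are nonnegative and tend weakly to zero, so they tend to zero in $L^1_{loc}$. Since they are bounded in $L^{3/2}L^q$ and $q>2$, they tend to zero locally in $L^1L^2$.

\emph{Step 3: the interaction vanishes.} We claim that
\begin{equation}\label{inter}
\|F(v_n+w_n)-F(v_n)-F(w_n)\|_{L^1(\R;L^2)}\to0 .
\end{equation}
By \eqref{tri} and density, we may replace $v_n$ by a fixed $\theta\in C_c^\infty(\R^{1+d})$. The expression then equals
\[
2\FF(\theta,w_n,\theta+w_n)+V_{w_n}\theta+V_\theta w_n .
\]
The first two terms tend to zero by \eqref{tri} and Step 2. For the third, approximate $V_\theta$ in $L^{3/2}L^q$ by test functions and use Step 2 again. This proves \eqref{inter}.

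By \eqref{inter}, Proposition \ref{P:stab} applies with $w=v_n+w_n$. So $u_n$ is bounded in $S(\R)$ along the subsequence, contrary to the assumption.
\end{proof}

\section{Part II: Global existence and scattering in $\KK^+_\mu$}

Let $\CC_\mu$ be the set of $\varphi\in\KK^+_\mu$ with $E_\mu(\varphi)\le E^*$ whose solution satisfies
\[
\|u\|_{S((T_-,0])}=\|u\|_{S([0,T_+))}=\infty .
\]
We call such a solution a \emph{critical element}. The set $\CC_\mu$ does not contain $0$. It is invariant under the flow, translations and time reversal, and $\Gamma_{\lambda,y}\CC_\mu=\CC_{\lambda\mu}$.

\subsection{Construction of a critical element}

\begin{proposition}\label{P:PS}
Let $\mu_n\ge0$, and let $u_n$ be solutions in $\KK^+_{\mu_n}$ on intervals $I_n\ni0$ such that
\[
\limsup_{n\to\infty}E_{\mu_n}(\vec u_n)\le E^*,\qquad\|u_n\|_{S(I_n\cap(-\infty,0])}\to\infty,\qquad\|u_n\|_{S(I_n\cap[0,\infty))}\to\infty .
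\]
Then, along a subsequence, there are $\lambda_n>0$ and $y_n\in\R^d$ such that $\lambda_n\mu_n\to\mu\in[0,\infty)$ and $\Gamma_{\lambda_n,y_n}\vec u_n(0)$ converges in $L^2$ to an element of $\CC_\mu$.
\end{proposition}

\begin{proof}
Choose $T_n>0$ with $\|u_n\|_{S([0,T_n])}=1$. Let $t_n\in[0,T_n]$, $y_n$ and $N_n=1/\lambda_n$ be given by Lemma \ref{L:bubble}, and put
\[
v_n(t,x):=\lambda_n^{(d-2)/2}u_n(t_n+\lambda_nt,y_n+\lambda_nx).
\]
The masses $\lambda_n\mu_n$ of these solutions are bounded. Along a subsequence they converge to some $\mu$, and $\vec v_n(0)\rightharpoonup\varphi$. Since $|P_1v_n(0,0)|\gtrsim1$, we have $\varphi\ne0$. By Proposition \ref{P:dec} the convergence is strong, so $\varphi\in\KK^+_\mu$ and $E_\mu(\varphi)\le E^*$.

By Corollary \ref{C:cont}, the solution $v$ with data $\varphi$ has infinite $S$ norm in both time directions. Choose $\tau>0$ with $\|v\|_{S([-\tau,0])}=2$. Then $\|v_n\|_{S([-\tau,0])}\to2$, so $s_n:=-t_n/\lambda_n$ lies in $[-\tau,0]$ for large $n$. Along a further subsequence $s_n\to s$, and
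\[
\Gamma_{\lambda_n,y_n}\vec u_n(0)=\vec v_n(s_n)\to\vec v(s)\in\CC_\mu .\qedhere
\]
\end{proof}

Since $E^*<m$, there are solutions in $\KK^+_{\mu_n}$ with energy at most $E^*+\frac1n$ and $S$ norm at least $n$. After time translations they satisfy the hypotheses of Proposition \ref{P:PS}. By scaling, $\CC_0$ or $\CC_1$ is therefore nonempty. \emph{We fix $\mu=0$ if $\CC_0\ne\emptyset$, and $\mu=1$ otherwise.}

\subsection{Compactness properties}

\begin{proposition}\label{P:comp}
There is a compact set $\mathcal A\subset\CC_\mu$ such that every $\varphi\in\CC_\mu$ satisfies $\Gamma_{\lambda,y}\varphi\in\mathcal A$ for some $\lambda>0$ and $y\in\R^d$, with $\lambda=1$ if $\mu=1$.
\end{proposition}

\begin{proof}
For each $\varphi\in\CC_\mu$, choose a ball $B(y,R)$ of least radius that carries half of $\int|\varphi|^2$. Put $\lambda=R$ if $\mu=0$ and $\lambda=1$ if $\mu=1$. Let $\mathcal A$ be the closure of the set of all the resulting functions $\Gamma_{\lambda,y}\varphi$.

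Given a sequence $\varphi_n\in\CC_\mu$, Proposition \ref{P:PS} yields a subsequence and parameters such that $\Gamma_{\lambda_n',y_n'}\varphi_n$ converges to a critical datum. If $\mu=1$, then $\lambda_n'$ has a positive finite limit, because $\CC_0=\emptyset$. For a sequence converging in $L^2$ to a nonzero limit, the chosen balls have bounded centers, and radii bounded above and below. Thus $R_n\sim\lambda_n'$ and $|y_n-y_n'|\lesssim\lambda_n'$. It follows that a subsequence of $\Gamma_{\lambda_n,y_n}\varphi_n$ converges to an element of $\CC_\mu$.
\end{proof}

Let $u$ be a critical element with maximal interval $I$. Choose $\lambda(t)$ and $x(t)$ with $\Gamma_{\lambda(t),x(t)}\vec u(t)\in\mathcal A$, where $\lambda\equiv1$ if $\mu=1$. Choose a unit vector $\nu$ such that
\[
\mathbf p(\vec u)_\perp=0 ,
\]
and define the tail
\[
\TT(t,y,R):=\int_{|x-y|>R}\big(u_t^2+|\nabla u|^2\big)\,dx+\|u(t)\|^2_{L^{r_0}(|x-y|>R)} .
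\]

\begin{corollary}\label{C:local}
We have $\eta(A):=\sup_{t\in I}\TT(t,x(t),A\lambda(t))\to0$ as $A\to\infty$. Moreover, there are $\delta,c>0$ such that, for all $t\in I$ and all $t'$ with $|t'-t|\le\delta\lambda(t)$,
\begin{gather}
t'\in I,\qquad\lambda(t')\sim\lambda(t),\qquad|x(t')-x(t)|\lesssim\lambda(t),\label{const}\\
\int_t^{t+\delta\lambda(t)}K_\nu(u(s))\,ds\ge c\,\lambda(t).\label{lower}
\end{gather}
\end{corollary}

\begin{proof}
The first claim follows from the compactness of $\mathcal A$. By Corollary \ref{C:cont}, the solutions with data in $\mathcal A$ exist on a common interval $[-\delta,\delta]$, and their values there form a compact subset of $L^2$. If $|\log\lambda_n|+|y_n|\to\infty$ and $\varphi_n$ stays in a compact set, then $\Gamma_{\lambda_n,y_n}\varphi_n\rightharpoonup0$, so this sequence cannot stay in $\mathcal A$. This proves \eqref{const}.

For a solution $v$ with data in $\mathcal A$, the integral $\int_0^\delta K_\nu(v(s))\,ds$ depends continuously on the data. It is positive by Lemma \ref{L:trans}, since $v$ cannot vanish identically on $[0,\delta]$. So it has a positive minimum on $\mathcal A$, and rescaling gives \eqref{lower}.
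\end{proof}

\subsection{Reduction to a self-similar element}

\begin{proposition}\label{P:virial}
For all $t_0<t$ in $I$,
\begin{equation}\label{scale}
t-t_0\lesssim\lambda(t_0)+\lambda(t),\qquad|x(t)-x(t_0)|\lesssim t-t_0+\lambda(t).
\end{equation}
\end{proposition}

\begin{proof}
Put $t_{k+1}=t_k+\delta\lambda(t_k)$, $\lambda_k=\lambda(t_k)$ and $x_k=x(t_k)$. By \eqref{const}, $\lambda$ is locally bounded below, so $t_k\uparrow\sup I$. Again by \eqref{const}, it suffices to prove \eqref{scale} for $t=t_n$. The second bound then follows by summing $|x_{k+1}-x_k|\lesssim\lambda_k$.

For the first bound, let $R=A\max_{k\le n}\lambda_k$ with $A$ large, let $a(x)=\chi(x/R)x_\perp$, and put
\[
Z(t,y):=\int\Big(a(x-y)\cdot\nabla u+\frac12(\dv a)(x-y)\,u\Big)u_t\,dx .
\]
We have $a(x)=x_\perp$ for $|x|\le R$, and $|\nabla^ja|\lesssim R^{1-j}$. For $\rho\le2R$, H\"older's inequality gives
\[
\|u\|_{L^2(\rho<|x-y|<2R)}\lesssim R\,\|u\|_{L^{r_0}(|x-y|>\rho)} .
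\]
The kernel of the double integral in \eqref{vir} agrees with the kernel in $K_\nu$ when both points lie in $B(y,R)$. Both kernels are everywhere bounded by a constant times the inverse fourth power of the distance between the points. Using the Hardy--Littlewood--Sobolev inequality, we therefore obtain
\[
\partial_tZ(t,y)=-K_\nu(u(t))+O(\TT(t,y,R)).
\]
Differentiating in $y$ instead, and using the choice of $\nu$,
\[
\nabla_yZ(t,y)=-\mathbf p(\vec u)_\perp+O(\TT(t,y,R))=O(\TT(t,y,R)).
\]

If $t\in[t_k,t_{k+1}]$ and $y$ lies on the segment from $x_k$ to $x_{k+1}$, then $\TT(t,y,R)\le\eta(A/C)$ by \eqref{const}. Integrate first in $t$ and then along this segment, and use \eqref{lower}. For a large fixed $A$, independent of $t_0$ and $n$, we get
\[
Z(t_k,x_k)-Z(t_{k+1},x_{k+1})\ge\big(c-C\eta(A/C)\big)\lambda_k\ge\frac c2\lambda_k\qquad(0\le k<n).
\]
On the other hand, splitting the integral at $|x-x_k|=B\lambda_k$ gives
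\[
|Z(t_k,x_k)|\lesssim B\lambda_k+\eta(B)R\qquad\text{for every }B\ge1 .
\]
We also have $R\le A\big(\lambda_n+\delta^{-1}(t_n-t_0)\big)$. Summing over $k$, we conclude that
\[
t_n-t_0\lesssim B(\lambda_0+\lambda_n)+\eta(B)(\lambda_n+t_n-t_0).
\]
For large $B$, the term $\eta(B)(t_n-t_0)$ can be absorbed on the left.
\end{proof}

If $\mu=1$, then $\lambda\equiv1$ and $I=\R$ by \eqref{const}, which contradicts \eqref{scale}. Hence $\mu=0$.

\begin{corollary}\label{C:ss}
There is a critical element $u$ with $\mu=0$ and $I=(0,\infty)$ such that the rescaled solutions
\[
u^T(t,x):=T^{(d-2)/2}u(Tt,Tx),\qquad T>0,
\]
form a precompact subset of $S([1,2])$, and $\{\vec u^{\,T}(1):T>0\}$ is precompact in $L^2$.
\end{corollary}

\begin{proof}
We first find a critical element whose maximal interval has a finite endpoint. Suppose that $u$ is a critical element with $I=\R$, and let $t_n\to\infty$. By \eqref{scale}, $\lambda(t_n)\gtrsim t_n$ for large $n$. Along a subsequence, $t_n/\lambda(t_n)\to\tau<\infty$ and $\Gamma_{\lambda(t_n),x(t_n)}\vec u(t_n)\to\vec v(0)$ for a critical element $v$. If $v$ were defined at time $-\tau$, Corollary \ref{C:cont} would give $\Gamma_{\lambda(t_n),x(t_n)}\vec u(0)\to\vec v(-\tau)\ne0$. But this sequence tends weakly to zero. So the maximal interval of $v$ has a finite endpoint.

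After a time reversal and a time translation, we thus have a critical element $u$ with $\inf I=0$. By \eqref{const}, $\delta\lambda(t)\le\operatorname{dist}(t,\partial I)\le t$. Letting $t_0\downarrow0$ in \eqref{scale}, we find $\lambda(t)\sim t$ on $I$, and hence $\sup I=\infty$. The second bound in \eqref{scale} shows that $x(t)$ converges as $t\downarrow0$. After a translation, $|x(t)|\lesssim t$.

It follows that $\{\vec u^{\,T}(1)\}$ is precompact. By Corollary \ref{C:cont}, $\{u^T\}$ is precompact in $S([1,1+\delta'])$ for some $\delta'>0$. The family is invariant under scaling, and $[1,2]$ is covered by finitely many dilates of $[1,1+\delta']$. This completes the proof.
\end{proof}

\subsection{Exclusion of the self-similar element}
Let $u$ be as in Corollary \ref{C:ss}.

\begin{lemma}\label{L:supp}
We have $u(t,x)=0$ for $|x|>t$.
\end{lemma}

\begin{proof}
Fix $R>0$ and let $\zeta(x)=1-\chi(4x/R)$. By Corollary \ref{C:ss}, as $t\downarrow0$ we have
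\[
u(t)\rightharpoonup0\ \text{in }\dot H^1,\qquad(\zeta u,\zeta u_t)(t)\to0\ \text{in }\dot H^1\times L^2,\qquad\int\zeta^2e(u(t))\,dx\to0 .
\]
Since $u_t$ is bounded in $L^2$, the first limit gives $\|u(t)\|_2\lesssim t$. The third limit and \eqref{flux} give $\int\zeta^2e(u(t))\lesssim t/R$. By \eqref{cs}, \eqref{sharp} and Lemma \ref{L:trap},
\[
\int V_u\,(\zeta u)^2\le\|\nabla(\zeta u)\|_2^2 .
\]
For $t\le R$ we also have $\int\zeta^2|\nabla u|^2=\|\nabla(\zeta u)\|_2^2+O(t/R)$. Therefore
\[
\|\zeta u(t)\|_{r_0}^2\lesssim\|\nabla(\zeta u(t))\|_2^2\lesssim t/R\qquad(0<t\le R).
\]

By Corollary \ref{C:ss} and Lemma \ref{L:str}, $\|u\|_{L^2([T,2T];L^{r_1})}\lesssim1$ uniformly in $T$. So \eqref{holder} yields $\|\zeta u\|_{S([T,2T])}\lesssim(T/R)^{1/6}$ for $2T\le R$. Summing over dyadic $T$, we find that $\zeta u\in S((0,T])$ for every finite $T$. Splitting the convolution at $|y|=R/2$, we obtain
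\[
b(t):=\|V_u(t)\|_{L^q(|x|>R)}\lesssim\|\zeta u(t)\|_r^2+C_R\|u(t)\|_2^2 ,
\]
so $b\in L^{3/2}((0,T))$.

Let $\Omega=\{(t,x):|x|>R+t\}$ and $0<\tau<T$. By finite speed of propagation for the linear wave equation, $u$ coincides on $\Omega\cap\{t\ge\tau\}$ with the solution of $w_{tt}-\Delta w=\mathbf 1_\Omega V_uu$ that has data $(\zeta u,\zeta u_t)(\tau)$ at time $\tau$. Hence, for $\tau\le t\le T$,
\[
\|\mathbf 1_\Omega u\|_{S([\tau,t])}\lesssim\|(\zeta u,\zeta u_t)(\tau)\|_{\dot H^1\times L^2}+\int_\tau^tb(s)\|\mathbf 1_\Omega u(s)\|_r\,ds .
\]
Divide $(0,T)$ into finitely many intervals on which $b$ is small in $L^{3/2}$, and iterate. This gives
\[
\|\mathbf 1_\Omega u\|_{S([\tau,T])}\le C_{R,T}\|(\zeta u,\zeta u_t)(\tau)\|_{\dot H^1\times L^2}
\]
with a constant independent of $\tau$. Let $\tau\downarrow0$, and then $R\downarrow0$.
\end{proof}

Next we prove a long-time Strichartz estimate on $J:=[1,\infty)$. Note that $\|u\|_{S(J)}=\infty$.

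\begin{lemma}\label{L:long}
We have $\displaystyle\sup_{N\ge M}[u]_{N,J}\to0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
For $\kappa>0$ put
\[
\varepsilon_1(\kappa):=\sup_{T>0}\ \sup_{N\ge\kappa/T}\Big(\|P_N\vec u(T)\|_2+c_N(u;[T,2T])\Big).
\]
By Corollary \ref{C:ss} and \eqref{tri}, the families $\{\vec u^{\,T}(1)\}$ and $\{F(u^T)\}$ are precompact in $L^2$ and in $L^1([1,2];L^2)$, respectively. So their high frequency parts tend to zero uniformly. By Lemma \ref{L:str} and scaling, $\varepsilon_1$ is bounded and $\varepsilon_1(\kappa)\to0$ as $\kappa\to\infty$. Consequently
\[
\varepsilon_2(M):=\sup_{k\ge0}\ (k+1)2^{-k/10}\varepsilon_1(2^{-k}M)\to0\qquad(M\to\infty).
\]

Fix a large $M\in2^\Z$. Put $t_N=\max(1,M/N)$ and
\[
\beta(T):=\sup_Nc_N(u;[t_N,T]),\qquad T\ge1,
\]
where empty intervals contribute $0$. Then $\beta(1)=0$. The function $\beta$ is finite and continuous, because $\sum_Nc_N(u;[1,T])^2<\infty$ for each $T$.

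If $N'\ge N$, then $t_{N'}\le t_N$, and so $c_{N'}(u;[t_N,T])\le\beta(T)$. If $N'=2^{-k}N$ with $k\ge1$, then $[t_N,t_{N'}]$ is covered by $k$ intervals $[T',2T']$ with $T'\ge M/N$. For these $N'T'\ge2^{-k}M$, and so
\[
c_{N'}(u;[t_N,T])\le\beta(T)+k\,\varepsilon_1(2^{-k}M).
\]
Combining the two cases,
\begin{equation}\label{envu}
[u]_{N,[t_N,T]}\le\beta(T)+\varepsilon_2(M)\qquad\text{for all }N .
\end{equation}

Apply Lemma \ref{L:str} to $P_Nu$ on $[t_N,T]$. Since $Nt_N\ge M$, we have $\|P_N\vec u(t_N)\|_2\le\varepsilon_2(M)$. Lemma \ref{L:env} and \eqref{envu} therefore give
\[
\beta(T)\lesssim\varepsilon_2(M)+\big(\beta(T)+\varepsilon_2(M)\big)^3 .
\]
For large $M$, continuity yields $\beta(T)\lesssim\varepsilon_2(M)$ for all $T$. Since $t_N=1$ for $N\ge M$, the lemma follows from \eqref{envu}.
\end{proof}

\begin{lemma}\label{L:anal}
For every $\theta\in C_c^\infty((1,\infty)\times\R^d)$, the function
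\[
G_\theta(z):=\iint u(t,x+ze_1)\,\theta(t,x)\,dx\,dt
\]
is real analytic on $\R$.
\end{lemma}

\begin{proof}
Since $\theta$ can be translated, it suffices to prove analyticity near $z=0$. Let $\varepsilon>0$ be small. By Lemma \ref{L:long}, there is $M\in2^\Z$ such that $[u]_{N,J}\le\varepsilon$ for all $N\ge M$.

For $z\in\C$ with $|z|<1/M$, let $\ell_z$ be the image of $u$ under the Fourier multiplier $e^{iz\xi_1}\chi(\xi/M)$. The convolution kernel of this multiplier is a holomorphic function of $z$ with values in $L^1$, and its $L^1$ norm is bounded independently of $M$. Hence
\[
[\ell_z]_{N,J}\lesssim\varepsilon\qquad(N\ge M).
\]
For real $z$ we have $\ell_z(t,x)=P_{\le M}u(t,x+ze_1)$.

Let $Y$ be the Banach space of complex-valued $h\in L^3(J;L^{r_0})$ with spatial Fourier support in $\{|\xi|\ge M\}$ and
\[
\|h\|_Y:=\sup_Nc_N(h;J)<\infty .
\]
Then $[h]_{N,J}\le\|h\|_Y$ for all $N$, and $\|P_{>M}u\|_Y\le C_0\varepsilon$ with $C_0=C_0(d)$. Define
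\[
\Phi_z(h)(t):=\sum_{N>M}\int_t^\infty\frac{\sin((s-t)|\nabla|)}{|\nabla|}\,P_NF(\ell_z+h)(s)\,ds .
\]
By Lemmas \ref{L:str} and \ref{L:env}, if $\|h\|_Y,\|h'\|_Y\le C_0\varepsilon$, then
\[
\|\Phi_z(h)\|_Y\lesssim\varepsilon^3,\qquad\|\Phi_z(h)-\Phi_z(h')\|_Y\lesssim\varepsilon^2\|h-h'\|_Y .
\]
So, for small $\varepsilon$, the map $\Phi_z$ has a unique fixed point $h_z$ in this ball. By the same lemmas, $\Phi_z(h)$ is a bounded cubic polynomial in $h\in Y$ and in the $L^1$ kernel that defines $\ell_z$. The iterates $\Phi_z^n(0)$ are therefore holomorphic in $z$, and so is their uniform limit $h_z$.

It remains to identify $h_z$ for real $z$. For each $N>M$, Lemma \ref{L:env} gives $P_NF(u)\in L^1(J;L^2)$. Also $\|P_N\vec u(T)\|_2\le\varepsilon_1(NT)\to0$ as $T\to\infty$. Writing Duhamel's formula from time $T$ and letting $T\to\infty$, we obtain
\[
P_{>M}u=\Phi_0(P_{>M}u).
\]
By translation invariance and uniqueness of the fixed point, $h_z(t,x)=P_{>M}u(t,x+ze_1)$ for real $z$. Hence $z\mapsto\iint(\ell_z+h_z)\,\theta\,dx\,dt$ is a holomorphic extension of $G_\theta$ to the disc $|z|<1/M$.
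\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(a)]
By Lemma \ref{L:supp}, each $G_\theta$ vanishes for large $|z|$. By Lemma \ref{L:anal}, it vanishes identically. Thus $u=0$ for $t>1$, which is impossible for a critical element. The assumption $E^*<m$ is therefore false, and $L(E)<\infty$ for all $E<m$. Global existence and scattering follow from Proposition \ref{P:lwp}.
\end{proof}

\end{document}
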